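\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{Question}{Question}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\def\HH{\mathbb H}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\OO{\mathcal O}
\def\LL{\mathscr L}
\def\PP{\mathscr P}
\def\QQ{\mathscr Q}
\def\Ah{\widehat A}
\def\vol{\operatorname{vol}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{Modular units and the Beilinson regulator of $X_1(N)$ and $X(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Schappacher and Scholl raised the question whether the target of the
  Beilinson regulator on $K_2$ of a modular curve is spanned by symbols
  of modular units on the curve itself, with no transfer from higher
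  level. The answer is negative for $X_0(p)$ of positive genus, and
  Brunault showed that it is affirmative for $X_1(p)$, where $p$ is a
  prime. We prove that it is affirmative for $X_1(N)$ and for $X(N)$,
  for every positive integer $N$. To each closed combination of Manin
  symbols we attach an explicit combination of symbols of modular
  units, and we show that its regulator is a period twisted by the
  invertible Hecke operator $\sum_kT_k/k^2$. It follows that
  Beilinson's theorem for a modular curve of level $N$ requires only
  modular units of level $N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete modular curve over $\Q$ and let $Y$ be the
complement of its cusps. The elements of $\OO(Y)^\times$ are the
\emph{modular units} on $X$. By the theorem of Manin and Drinfeld, every
rational cuspidal divisor of degree $0$ has a multiple that is the
divisor of a modular unit, and Kubert and Lang \cite{Kubert-Lang}
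described these units in terms of Siegel functions. Two modular units
$u$ and $v$ have a Steinberg symbol $\{u,v\}$ in $K_2$ of the function
field. The rational linear combinations of such symbols whose tame
symbols vanish at all the cusps form a subspace $\QQ(X)$ of
$K_2(X)\otimes\Q$.

Symbols of modular units are the origin of Kato's Euler system
\cite{Kato}, and they are used in proving identities between Mahler
measures and $L$-values \cite{Brunault-Siegel,Zudilin}. Their first
application was to Beilinson's conjecture. The regulator
$$
  r:K_2(X)\otimes\Q\longrightarrow V(X)=H^2_{\mathcal D}(X_{/\R},\R(2))
$$
takes values in a real vector space of dimension
$g=\dim_\Q H^0(X,\Omega^1)$. Beilinson \cite{Beilinson} constructed a
subspace $\PP(X)$ of $K_2(X)\otimes\Q$ whose image is a $\Q$-structure
of $V(X)$, with determinant given by $L^{(g)}(X,0)$. (See Theorem A
below.) The space $\PP(X)$ is the sum of the transfers of the spaces
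$\QQ(X')$, where $X'$ runs over all the modular curves above $X$.
Higher levels enter because the Rankin--Selberg method produces a
product $L(f,2)L(f,\chi,1)$, and an auxiliary character $\chi$ has to be
found for which the second factor is not zero.

In their account of Beilinson's theorem, Schappacher and Scholl
\cite[1.1.3]{Schappacher-Scholl} raised the problem of whether the
higher levels are needed. We state it in the form given in
\cite[Section 0.4]{Brunault-thesis} for $X_1(N)$.

\begin{Question}
  Does $r(\QQ(X))$ span the real vector space $V(X)$?
\end{Question}

For $X=X_0(p)$ with $p$ a prime, the modular units have rank $1$ modulo
constants. As Schappacher and Scholl observed, the answer is then
negative as soon as the genus is positive.

For $X=X_1(N)$, Brunault \cite[Th\'eor\`eme 4]{Brunault-thesis}
expressed $L(f,2)L(f,\chi,1)$ as the regulator of a symbol of level $N$,
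when $f$ is a newform of level $N$ and $\chi$ is a suitable character
modulo $N$. With the help of results of Merel on twisted $L$-values, he
obtained an affirmative answer when $N$ is a prime
\cite[Th\'eor\`eme 5]{Brunault-thesis}. Two difficulties appear at
composite level. A newform of lower level contributes several dimensions
to $V(X)$, and all of them have to be reached. Also, the units supported
on the cusps above $\infty$, which suffice at prime level, can be too
few. (See the example in Section \ref{section: results}.) To our
knowledge, the question has remained open for $X_1(N)$ with general
composite $N$, and for $X(N)$.

In this article, we show that the answer is affirmative for $X_1(N)$ and
for $X(N)$, for every $N$. The same proof applies to all the curves
$X(M,N)$, $M|N$, that classify elliptic curves with an embedding of
$\Z/M\Z\times\Z/N\Z$. It uses neither newforms nor auxiliary characters.
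We take the finite Fourier transforms $u_a$ of the Siegel units and
replace each Manin symbol $\xi(a,b)$ in a closed cycle $\gamma$ by the
Steinberg symbol $\{u_a,u_b\}$. The result lies in $\QQ(X)\otimes\R$,
and its regulator is the linear form
$$
  \omega\longmapsto\frac{M^2N^2}{8\pi i}\int_{\gamma+\sigma\gamma}
  \sum_{k=1}^\infty\frac{T_k\omega}{k^2}
$$
on holomorphic differentials, where $\sigma$ is complex conjugation. The
only non-vanishing statement needed is that of an absolutely convergent
Euler product.

Several of the ideas have been used before. The correspondence between
Manin symbols and Steinberg symbols of Siegel units is due to Brunault
\cite{Brunault-BK} and Goncharov \cite{Goncharov}, and is developed
further in \cite{Sharifi-Venkatesh}. It has a counterpart for products
of Eisenstein series of weight $1$ in the work of Borisov and Gunnells
\cite{Borisov-Gunnells}. For $X_1(N)$, the Eisenstein series that we use
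are those of \cite{Brunault-thesis}. Sorting the terms of a product of
two Eisenstein series by a determinant is familiar from the theory of
double Eisenstein series \cite{Diamantis-OSullivan}. A different formula
for regulators of Siegel units, in terms of $L$-values of products of
Eisenstein series, is given in \cite{Brunault-Siegel,Zudilin}.

Section \ref{section: methodology} fixes the notation, recalls the
results that we quote, and defines our elements. Their tame symbols are
computed in Section \ref{section: tame} (Theorem \ref{theorem: tame})
and their regulators in Section \ref{section: regulators} (Theorem
\ref{theorem: formula}). In Section \ref{section: results}, we answer
the question (Theorem \ref{theorem: span}), deduce Beilinson's theorem
at finite level (Theorem \ref{theorem: finite level}), and work out an
example.

\section{Methodology} \label{section: methodology}

\subsection{Notations and conventions}

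We write $e(x)=e^{2\pi ix}$. For $\tau=x+iy$ in the upper half-plane
$\HH$, we put $q=e(\tau)$. The function $B_2$ is the function of period
$1$ that equals $x^2-x+1/6$ on $[0,1]$.

Modular curves are regarded as curves over $\Q$, so the Riemann surface
$X(\C)$ may be disconnected. We let
\begin{align*}
  \sigma&=\text{complex conjugation on }X(\C),\\
  \Omega&=\text{the space of holomorphic $1$-forms on }X(\C),
    \text{ of dimension }g,\\
  \Omega_\R&=\text{the real subspace of forms defined over }\R,\\
  V(X)&=\text{the space of $\C$-linear maps }\Omega\to\C
    \text{ that send }\Omega_\R\text{ into }i\R.
\end{align*}
The last space is a model of the Deligne cohomology group of the
introduction. As in \cite[Section 0.3]{Brunault-thesis}, the regulator
is given on symbols by
\begin{equation} \label{equation: regulator}
  r(\{u,v\})(\omega)=\int_{X(\C)}\log|u|\;\omega\wedge
  \overline\partial\log|v|.
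\end{equation}
Symbols, tame symbols, $\log|u|$, and $r$ are extended by linearity to
real coefficients. The following theorem is needed only for Theorem
\ref{theorem: finite level}.

\begin{TheoremA}[{Beilinson; \cite[Theorem 1.1.2]{Schappacher-Scholl}}]
  For every modular curve $X$, the space $r(\PP(X))$ is a
  $\Q$-structure of $V(X)$. Its determinant with respect to the Betti
  $\Q$-structure of Deligne cohomology lies in
  $L^{(g)}(X,0)\cdot\Q^\times$. Moreover, the elements of $\PP(X)$ are
  integral, that is, they come from a regular proper model of $X$ over
  $\Z$.
\end{TheoremA}

From now on, $M$ and $N$ are positive integers with $M|N$, and
$$
  A=\Z/M\Z\times\Z/N\Z,\qquad \Ah=\operatorname{Hom}(A,\Q/\Z).
$$
Let $Y=Y(M,N)$ be the curve over $\Q$ that classifies elliptic curves
$E$ with an injective homomorphism $\iota:A\to E$, and let $X=X(M,N)$ be
its compactification. Thus $X(1,N)=X_1(N)$ and $X(N,N)=X(N)$. (The two
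customary models of $X_1(N)$ over $\Q$ are isomorphic by the
Atkin--Lehner involution, so the question does not depend on the choice.)
If $N\le4$, then $g=0$. We therefore assume $N\ge5$ until Section
\ref{section: results}. A pair $(E,\iota)$ then has no automorphism other
than the identity.

For a lattice $\Lambda\subset\C$ of covolume $\vol(\Lambda)$, put
$$
  \langle\lambda,z\rangle_\Lambda
  =\frac{\operatorname{Im}(\overline\lambda z)}{\vol(\Lambda)},\qquad
  y_\Lambda(\lambda)=\frac{\vol(\Lambda)}{|\lambda|^2}.
$$
The rule $\alpha(\lambda)(t)=\langle\lambda,\iota(t)\rangle_\Lambda
\bmod\Z$ is a bijection between injections $\iota:A\to\C/\Lambda$ and
surjections $\alpha:\Lambda\to\Ah$. Hence $Y(\C)$ is the set of pairs
$(\Lambda,\alpha)$ up to homothety. Let
$$
  S=\{(a,b)\in\Ah\times\Ah:~a\text{ and }b\text{ generate }\Ah\}.
$$
For $(a,b)\in S$, define $\pi_{a,b}:\HH\to Y(\C)$ by
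$$
  \pi_{a,b}(\tau)=(\Z\tau+\Z,\alpha),\qquad\alpha(\tau)=a,\quad
  \alpha(1)=b.
$$
The corresponding injection is $\iota(t)=b(t)\tau-a(t)$. These maps
identify $Y(\C)$ with $SL(2,\Z)\backslash(\HH\times S)$, where the
elements of $S$ are regarded as column vectors. In particular,
$\pi_{-a,-b}=\pi_{a,b}$. Complex conjugation changes the sign of
$\langle\cdot,\cdot\rangle$, so that
\begin{equation} \label{equation: conjugation}
  \sigma\pi_{a,b}(\tau)=\pi_{a,-b}(-\overline\tau)
  =\pi_{-a,b}(-\overline\tau).
\end{equation}

We denote the cusp $\pi_{a,b}(i\infty)$ by $\kappa(a,b)$. The set of
cusps is the quotient of $S$ by the relations
\begin{equation} \label{equation: cusps}
  \kappa(a,b)=\kappa(-a,-b)=\kappa(a+b,b).
\end{equation}
A smooth function on $Y(\C)$ is said to have \emph{moderate growth} if
its pullback by each $\pi_{a,b}$, together with the first derivatives,
is bounded by a power of $y$ as $y\to\infty$.

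\subsection{Properties of Siegel functions}

We need two classical facts. The first is the product expansion.

\begin{Proposition}[{\cite[Chapter 2]{Kubert-Lang}, \cite[Section 1]{Kato}}]
  \label{proposition: product}
  For each nonzero $t\in A$, there is an element $g_t$ of
  $\OO(Y)^\times\otimes\Q$ with the following property. Let $(a,b)\in S$
  and let $z=t_1\tau+t_2$, where $t_1\equiv b(t)$ and $t_2\equiv-a(t)$
  modulo $\Z$ and $0\le t_1<1$. Then, up to a root of unity,
  $$
    g_t(\pi_{a,b}(\tau))=q^{B_2(t_1)/2}(1-e(z))
    \prod_{m=1}^\infty(1-q^me(z))(1-q^me(-z)).
  $$
\end{Proposition}

For $t\in A$ and real $s>1$, define a function on $Y(\C)$ by
$$
  Z_t(s)=\sum_{\lambda\in\Lambda,\ \lambda\ne0}
  e\bigl(\alpha(\lambda)(t)\bigr)\,y_\Lambda(\lambda)^s.
$$
It has moderate growth, and $Z_{-t}=Z_t$. The second fact is Kronecker's
second limit formula. The statements on uniformity are read off from the
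Fourier expansion of $Z_t(s)$.

\begin{Proposition}[{\cite[Chapter I]{Siegel}}]
  \label{proposition: Kronecker}
  Let $t\ne0$. As $s\to1^+$, the function $Z_t(s)$ converges to
  $-2\pi\log|g_t|$, locally uniformly together with its first
  derivatives. Its growth is moderate uniformly for $1<s\le2$.
\end{Proposition}

\subsection{Manin symbols}

For $(a,b)\in S$, the \emph{Manin symbol} $\xi(a,b)$ is the class, in the
homology of $X(\C)$ relative to the cusps, of the image under
$\pi_{a,b}$ of the imaginary axis, oriented from $0$ to $i\infty$. From
$\pi_{a,b}(\tau)=\pi_{-b,a}(-1/\tau)$ and \eqref{equation: conjugation},
we get
\begin{equation} \label{equation: boundary}
  \partial\xi(a,b)=\kappa(a,b)-\kappa(-b,a),\qquad
  \sigma\xi(a,b)=\xi(-a,b).
\end{equation}

\begin{TheoremB}[{Manin \cite[Section 1]{Manin}}]
  The symbols $\xi(a,b)$, $(a,b)\in S$, generate
  $H_1(X(\C),\{\text{cusps}\};\Z)$.
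\end{TheoremB}

We call a function $n:S\to\Z$ a \emph{cycle} if
$\sum n(a,b)\,\partial\xi(a,b)=0$. It then defines a class
$$
  \gamma(n)=\sum_{(a,b)\in S}n(a,b)\,\xi(a,b)\in H_1(X(\C),\Z).
$$
By Theorem B, every class in $H_1(X(\C),\Z)$ is of this form. The cycle
condition will be used only through the next lemma.

\begin{Lemma} \label{lemma: boundary}
  Let $F$ be a function from $S$ to an abelian group that is even in
  each variable and satisfies $F(a+b,b)=F(a,b)$. Then for every cycle
  $n$,
  $$
    \sum_{(a,b)\in S}n(a,b)\bigl(F(a,b)-F(b,a)\bigr)=0.
  $$
\end{Lemma}

\begin{proof}
  By \eqref{equation: cusps}, $F(a,b)$ depends only on the cusp
  $\kappa(a,b)$. Since $F(b,a)=F(-b,a)$, the sum is the value of $F$ on
  the divisor $\sum n(a,b)\,\partial\xi(a,b)$, which is zero.
\end{proof}

\subsection{Method of the proof}

For $a\in\Ah$, we set
$$
  u_a=\prod_{t\in A,\ t\ne0}g_t^{\cos2\pi a(t)}\in\OO(Y)^\times\otimes\R.
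$$
For a cycle $n$, we set
\begin{equation} \label{equation: z}
  z(n)=\sum_{(a,b)\in S}n(a,b)\,\{u_a,u_b\}.
\end{equation}

The reason for this choice of units is that their logarithms are sums
over a single congruence class. For $s>1$, let
$$
  G_a(s)=\sum_{\lambda\ne0,\ \alpha(\lambda)=a}y_\Lambda(\lambda)^s,
  \qquad G(s)=\frac{Z_0(s)}{MN}.
$$
Then $G_{-a}=G_a$, and orthogonality of characters gives
$MN\cdot G_a=\sum_{t\in A}\cos(2\pi a(t))Z_t$. By Proposition
\ref{proposition: Kronecker},
\begin{equation} \label{equation: limit}
  \log|u_a|=-\frac{MN}{2\pi}\lim_{s\to1^+}\bigl(G_a(s)-G(s)\bigr).
\end{equation}
Apart from the terms involving $G$, the regulator of $\{u_a,u_b\}$ is
therefore the integral of a sum over pairs $(\lambda,\mu)$ with
$\alpha(\lambda)=a$ and $\alpha(\mu)=b$. When $(a,b)\in S$, a linearly
independent pair spans a sublattice on which $\alpha$ is still
surjective. Such a sublattice is again a point of $Y(\C)$, and the
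passage from one lattice to the other is a Hecke correspondence. This
holds also when the index is not prime to $N$, which is why composite
levels cause no difficulty. The terms involving $G$ will be removed by
Lemma \ref{lemma: boundary}, and so will the tame symbols.

\section{Tame symbols} \label{section: tame}

\begin{Theorem} \label{theorem: tame}
  For every cycle $n$, the element $z(n)$ belongs to $\QQ(X)\otimes\R$.
\end{Theorem}

\begin{proof}
  Extension of scalars from $\Q$ to $\R$ preserves kernels. So it is
  enough to show that the tame symbol of $z(n)$ at each cusp
  $\kappa(a_0,b_0)$ vanishes in $\C^\times\otimes_\Z\R$. We write this
  group additively. Roots of unity are zero in it.

  For a modular unit $u$, let $\ord(u)$ be the leading exponent of $q$
  in $u\circ\pi_{a_0,b_0}$ and let $\ell(u)$ be the leading coefficient.
  The tame symbol of $\{u,v\}$ is the width of the cusp times
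  $\ord(v)\ell(u)-\ord(u)\ell(v)$.

  Let $A_0\subset A$ be the kernel of $b_0$. The annihilator of $A_0$ in
  $\Ah$ is $\Z b_0$. By Proposition \ref{proposition: product},
  $$
    \ord(u_a)=\beta(a)-\frac1{12},\qquad
    \beta(a)=\frac12\sum_{t\in A}e(a(t))B_2(b_0(t)).
  $$
  The function $t\mapsto B_2(b_0(t))$ is invariant under translation by
  $A_0$. Hence
  \begin{equation} \label{equation: support}
    \beta(a)=0\quad\text{unless}\quad a\in\Z b_0.
  \end{equation}
  The same proposition shows that $\ell(g_t)$ is a root of unity for
  $t\notin A_0$, and that
  $$
    \ell(u_a)=\sum_{t\in A_0,\ t\ne0}
    \bigl(1-e(-a_0(t))\bigr)\otimes\cos2\pi a(t).
  $$
  Thus $\ell(u_a)$ depends only on $a$ modulo $\Z b_0$. Both $\beta(a)$
  and $\ell(u_a)$ are even in $a$.

  Now set
  $$
    F(a,b)=\beta(b)\ell(u_a)+\frac1{12}\ell(u_b).
  $$
  This function is even in each variable. If $\beta(b)\ne0$, then
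  $b\in\Z b_0$ by \eqref{equation: support}, and so
  $\ell(u_{a+b})=\ell(u_a)$. In all cases, therefore, $F(a+b,b)=F(a,b)$.
  Finally,
  $$
    F(a,b)-F(b,a)=\ord(u_b)\ell(u_a)-\ord(u_a)\ell(u_b),
  $$
  and the theorem follows from Lemma \ref{lemma: boundary}.
\end{proof}

\section{Regulators} \label{section: regulators}

\subsection{Hecke operators}

For a positive integer $k$, consider the homothety classes of triples
$(\Lambda',\Lambda,\alpha)$, where $\Lambda'$ is a sublattice of index
$k$ in $\Lambda$ and the restriction of $\alpha:\Lambda\to\Ah$ to
$\Lambda'$ is surjective. They form a Riemann surface, possibly empty,
with two finite covering maps
$$
  \rho_1(\Lambda',\Lambda,\alpha)=(\Lambda',\alpha|_{\Lambda'}),\qquad
  \rho_2(\Lambda',\Lambda,\alpha)=(\Lambda,\alpha)
$$
to $Y(\C)$. These maps extend to the compactifications, and we define
$T_k=\rho_{1*}\rho_2^*:\Omega\to\Omega$.

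Since $\langle\lambda,kz\rangle_{\Lambda'}=\langle\lambda,z
\rangle_\Lambda$, the isogeny $z\mapsto kz$ from $\C/\Lambda$ to
$\C/\Lambda'$ respects the level structures. So this is the usual Hecke
correspondence, which relates $(E,\iota)$ to its quotients by the
subgroups of order $k$ that meet $\iota(A)$ trivially. We equip $\Omega$
with the Petersson norm.

\begin{Lemma} \label{lemma: Hecke}
  The series $\sum_k\|T_k\|k^{-2}$ converges, and the operator
  $$
    \LL=\sum_{k=1}^\infty\frac{T_k}{k^2}
  $$
  on $\Omega$ is invertible.
\end{Lemma}

\begin{proof}
  If $\alpha$ is surjective on $\Lambda'$, then it is surjective on every
  lattice between $\Lambda'$ and $\Lambda$. Products of the $T_k$ are
  therefore computed by counting intermediate lattices. In particular,
  $T_kT_m=T_{km}$ when $(k,m)=1$.

  Let $p$ be a prime not dividing $N$. We have the usual relation
  \begin{equation} \label{equation: recursion}
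    T_{p^{j+1}}=T_pT_{p^j}-pD_pT_{p^{j-1}},\qquad j\ge1,
  \end{equation}
  where $D_p$ is the pullback by the automorphism
  $(\Lambda,\alpha)\mapsto(\Lambda,p^{-1}\alpha)$. The operator $D_p$ is
  unitary and $T_p$ is normal. By the Eichler--Shimura congruence
  relation and Weil's theorem, the eigenvalues of $T_p$ have absolute
  value at most $2\sqrt p$ (see \cite{Deligne}). Hence
  $\|T_p\|\le2\sqrt p$.

  Let $p|M$. Then $\Ah/p\Ah\cong(\Z/p\Z)^2$, so a sublattice on which
  $\alpha$ is surjective maps onto $\Lambda/p\Lambda$ and has index prime
  to $p$. Thus $T_{p^j}=0$ for $j\ge1$.

  Let $p|N$ and $p\nmid M$. Then $\Ah/p\Ah\cong\Z/p\Z$. A sublattice
  $\Lambda'$ of index $p^j$ on which $\alpha$ is surjective is not
  contained in $p\Lambda$. So $\Lambda/\Lambda'$ is cyclic, and
  $T_{p^j}=T_p^j$. For $k=p$, the map $\rho_2$ has degree $p$, because
  the only sublattice excluded is the kernel of $\Lambda\to\Ah/p\Ah$.
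  The map $\rho_1$ also has degree $p$. Indeed, a surjection
  $\alpha':\Lambda'\to\Ah$ extends to $\Lambda'+\Z v/p$, where
  $v\in\Lambda'\setminus p\Lambda'$, exactly when $\alpha'(v)\in p\Ah$.
  This singles out one overlattice, and there are $p$ extensions to it.
  The Cauchy--Schwarz inequality gives $\|T_p\|\le p$.

  Put $D_p=0$ for $p|N$. Then \eqref{equation: recursion} holds for all
  primes. The number $\epsilon_p=\|T_p\|p^{-2}+\|D_p\|p^{-3}$ is at most
  $1/p$ when $p|N$, and at most $2p^{-3/2}+p^{-3}$ otherwise. So
  $\epsilon_p<1$ for all $p$, and $\sum_p\epsilon_p$ converges. It
  follows that
  $$
    \sum_{k}\|T_k\|k^{-2}\le\prod_p(1-\epsilon_p)^{-1}<\infty,
  $$
  and that the convergent product $\prod_p(1-T_pp^{-2}+D_pp^{-3})$ is
  inverse to $\LL$.
\end{proof}

\subsection{The regulator formula}

Fix $\omega\in\Omega$. For functions $\phi$ and $\psi$ of moderate
growth, set
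$$
  I(\phi,\psi)=\int_{Y(\C)}\phi\;\omega\wedge\overline\partial\psi.
$$
The integral converges because $\omega$ decays exponentially at the
cusps. Stokes' theorem, applied to $\phi\psi\omega$, gives
\begin{equation} \label{equation: antisymmetry}
  I(\phi,\psi)=-I(\psi,\phi).
\end{equation}

\begin{Lemma} \label{lemma: unfolding}
  For $(a,b)\in S$ and real $s>1$, we have
  $$
    I\bigl(G_a(s),G_b(s)\bigr)=c(s)\sum_{k=1}^\infty\frac1{k^{2s}}
    \int_{\xi(a,b)+\xi(-a,b)}T_k\omega,
  $$
  where $c(s)=-is\int_0^\pi\sin^{2s}\theta\,d\theta$.
\end{Lemma}

\begin{proof}
  Let $W$ be the set of homothety classes of quadruples
  $(\Lambda,\alpha,\lambda,\mu)$, where $\lambda$ and $\mu$ are nonzero
  elements of $\Lambda$ with $\alpha(\lambda)=a$ and $\alpha(\mu)=b$. As
  $(\Lambda,\alpha)$ has no automorphisms, $W$ is a covering space of
  $Y(\C)$ whose fiber is the set of all such pairs $(\lambda,\mu)$. We
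  claim that
  \begin{equation} \label{equation: unfolded}
    I\bigl(G_a(s),G_b(s)\bigr)=\int_Wy_\Lambda(\lambda)^s\,
    \omega\wedge\overline\partial\bigl(y_\Lambda(\mu)^s\bigr),
  \end{equation}
  with absolute convergence. Locally, $y_\Lambda(\mu)$ is a constant
  multiple of the imaginary part of an $SL(2,\Z)$-translate of $\tau$.
  Hence the hyperbolic length of $\overline\partial(y_\Lambda(\mu)^s)$ is
  an absolute constant times $sy_\Lambda(\mu)^s$. The integral of the
  absolute value is thus bounded by a constant times the hyperbolic
  integral of $|\omega|Z_0(s)^2$ over $Y(\C)$, which is finite. This
  proves the claim, and it justifies the rearrangements below.

  Consider first a component of $W$ on which $\lambda$ and $\mu$ are
  linearly dependent. After a homothety, $\Lambda=\Z\tau+\Z$ and
  $\lambda$, $\mu$ are fixed nonzero integers. The component is
  $\HH/h\Z$ for some positive integer $h$, and it maps to $Y(\C)$ by
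  some $\pi_{a',b'}$. Write $\pi_{a',b'}^*\omega=f(\tau)\,d\tau$. The
  integrand is a constant times $y^{2s-1}f(\tau)\,dx\,dy$. Since the
  Fourier expansion of $f$ has no constant term, the integral over $x$
  is zero. These components contribute nothing.

  On the remaining components, $\Lambda'=\Z\lambda+\Z\mu$ has some finite
  index $k$ in $\Lambda$. The restriction $\alpha'$ of $\alpha$ to
  $\Lambda'$ is surjective, because $(a,b)\in S$. There is a unique
  homothety that makes $\mu=1$, and then $\lambda=\pm\tau$ for a unique
  sign and a unique $\tau\in\HH$. We have
  $$
    (\Lambda',\alpha')=\pi_{\pm a,b}(\tau),\qquad
    y_\Lambda(\lambda)=\frac y{k|\tau|^2},\qquad y_\Lambda(\mu)=\frac yk.
  $$
  Given $k$, the sign, and $\tau$, the possible pairs $(\Lambda,\alpha)$
  correspond to the points in the fiber of $\rho_1$ above
  $\pi_{\pm a,b}(\tau)$. Summation over them replaces $\omega$ by
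  $T_k\omega$. So \eqref{equation: unfolded} is equal to
  \begin{equation} \label{equation: sum over k}
    \sum_{k=1}^\infty\frac1{k^{2s}}\sum_\pm\int_\HH
    \frac{y^s}{|\tau|^{2s}}\,\pi_{\pm a,b}^*(T_k\omega)\wedge
    \overline\partial(y^s).
  \end{equation}

  It remains to evaluate the integrals. Write
  $\pi_{\pm a,b}^*(T_k\omega)=f(\tau)\,d\tau$, so that $f$ is a cusp form
  of weight $2$. We have $d\tau\wedge\overline\partial(y^s)
  =sy^{s-1}dx\wedge dy$. In polar coordinates $\tau=Re^{i\theta}$, the
  integral becomes
  $$
    s\int_0^\pi\sin^{2s-1}\theta\int_0^\infty f(Re^{i\theta})\,dR\,
    d\theta.
  $$
  In each sector $\delta\le\theta\le\pi-\delta$, the function $f$ decays
  exponentially both at $0$ and at $\infty$. By Cauchy's theorem, the
  inner integral equals $e^{-i\theta}\int_0^{i\infty}f(\tau)\,d\tau$.
  Also,
  $$
    s\int_0^\pi e^{-i\theta}\sin^{2s-1}\theta\,d\theta=c(s).
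  $$
  The integral in \eqref{equation: sum over k} is therefore
  $c(s)\int_{\xi(\pm a,b)}T_k\omega$, as required.
\end{proof}

\begin{Theorem} \label{theorem: formula}
  Let $n$ be a cycle and let $\gamma=\gamma(n)$. Then for all
  $\omega\in\Omega$,
  $$
    r(z(n))(\omega)=\frac{M^2N^2}{8\pi i}
    \int_{\gamma+\sigma\gamma}\LL\omega.
  $$
\end{Theorem}

\begin{proof}
  Let $s>1$, and omit it from the notation. By
  \eqref{equation: antisymmetry},
  $$
    I(G_a-G,G_b-G)=I(G_a,G_b)+I(G_b,G)-I(G_a,G).
  $$
  The function $F(a,b)=I(G_b,G)$ satisfies the hypotheses of Lemma
  \ref{lemma: boundary}. So the last two terms disappear when we sum
  against $n$. Lemma \ref{lemma: unfolding} and
  \eqref{equation: boundary} now give
  $$
    \sum_{(a,b)\in S}n(a,b)\,I(G_a-G,G_b-G)
    =c(s)\sum_{k=1}^\infty\frac1{k^{2s}}\int_{\gamma+\sigma\gamma}
    T_k\omega.
  $$
  Let $s\to1^+$. By \eqref{equation: regulator}, \eqref{equation: limit},
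  Proposition \ref{proposition: Kronecker}, and dominated convergence,
  the left-hand side tends to $(2\pi/MN)^2\,r(z(n))(\omega)$. By Lemma
  \ref{lemma: Hecke}, the right-hand side tends to
  $c(1)\int_{\gamma+\sigma\gamma}\LL\omega$. Since $c(1)=-i\pi/2$, this is
  the stated formula.
\end{proof}

\section{Spanning results} \label{section: results}

\subsection{The curves $X(M,N)$}

We can now answer the question of Schappacher and Scholl for these
curves.

\begin{Theorem} \label{theorem: span}
  Let $M$ and $N$ be positive integers with $M|N$, and let $X=X(M,N)$.
  Then $r(\QQ(X))$ spans $V(X)$ over $\R$. In particular, this holds for
  $X_1(N)$ and for $X(N)$, for every $N$.

  More precisely, there are cycles $n_1,\ldots,n_g$ for which the classes
  $\gamma(n_j)+\sigma\gamma(n_j)$ are linearly independent. For any such
  cycles, the regulators $r(z(n_1)),\ldots,r(z(n_g))$ form a basis of
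  $V(X)$.
\end{Theorem}

\begin{proof}
  There is nothing to prove for $N\le4$, so let $N\ge5$. Let $H^+$ be the
  subspace of $H_1(X(\C),\Q)$ fixed by $\sigma$. Since $\sigma^*$
  interchanges holomorphic and antiholomorphic forms, $H^+$ has dimension
  $g$. If $\omega\in\Omega$ has no nonzero period on $H^+$, then
  $\omega+\sigma^*\omega$ is exact, and $\omega=0$ by the Hodge
  decomposition. Hence integration identifies $H^+\otimes\C$ with the
  dual of $\Omega$.

  By Theorem B, the classes $\gamma(n)+\sigma\gamma(n)$ span $H^+$. This
  gives the cycles $n_j$. By Theorem \ref{theorem: formula} and the
  invertibility of $\LL$, the $g$ linear forms $r(z(n_j))$ on $\Omega$
  are linearly independent. By Theorem \ref{theorem: tame}, they lie in
  the real span of $r(\QQ(X))$, which is contained in $V(X)$. As $V(X)$
  has dimension $g$, both assertions follow.
\end{proof}

Every modular curve of level $N$ is a quotient of $X(N)$, and $X_0(N)$ is
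a quotient of $X_1(N)$. So the next theorem removes the auxiliary level
from Beilinson's theorem in all cases.

\begin{Theorem} \label{theorem: finite level}
  Let $X=X(M,N)$, and let $\varphi:X\to X'$ be the natural projection to
  a modular curve $X'$ below $X$. Then
  $$
    r(\varphi_*\QQ(X))=r(\PP(X')).
  $$
  In particular, $r(\QQ(X))=r(\PP(X))$, and $\QQ(X)$ contains $g$ integral
  elements whose regulator determinant is a nonzero rational multiple of
  $L^{(g)}(X,0)$.
\end{Theorem}

\begin{proof}
  The regulator commutes with transfer, and the transfer $V(X)\to V(X')$
  is dual to the injection $\varphi^*$ on differentials. It is thus
  surjective. By Theorem \ref{theorem: span}, $r(\varphi_*\QQ(X))$ spans
  $V(X')$. It is a $\Q$-subspace of $r(\PP(X'))$, which is a
  $\Q$-structure of $V(X')$ by Theorem A. The two spaces are therefore
  equal. The last assertion is the case $X'=X$, combined with the rest of
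  Theorem A.
\end{proof}

\noindent{\bf Remark.} These theorems concern the image of the regulator.
Beilinson's conjecture also predicts that the regulator is injective on
integral elements, and we prove nothing about that.

\subsection{The curves $X_1(N)$}

Let $M=1$ and $N\ge5$, and identify $\Ah$ with $\Z/N\Z$. The map
$\tau\mapsto\pi_{0,1}(N\tau)$ identifies $\Gamma_1(N)\backslash\HH$ with
$Y(\C)$. In this coordinate, $\sigma$ is $\tau\mapsto-\overline\tau$ and
$T_k$ is the classical Hecke operator on $S_2(\Gamma_1(N))$. Theorem
\ref{theorem: formula} takes the following form.

\begin{Corollary}
  Let $f\in S_2(\Gamma_1(N))$ be a normalized eigenform for all the
  operators $T_k$, not necessarily new, and let
  $\omega_f=2\pi if(\tau)\,d\tau$. Then for every cycle $n$,
  $$
    r(z(n))(\omega_f)=\frac{N^2}{8\pi i}\,L(f,2)
    \int_{\gamma(n)+\sigma\gamma(n)}\omega_f.
  $$
\end{Corollary}

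By \eqref{equation: antisymmetry}, the regulator of $\{u,v\}$ is
alternating in $u$ and $v$, and it vanishes if one of them is constant.
Hence a group of units of rank $m$ modulo constants yields at most
$m(m-1)/2$ independent regulators. We use this in the example and in the
remark after it.
\medskip

\noindent{\bf Example.} Let $N=18$, so that $g=2$. Three cusps of
$X_1(18)$ lie above $\infty$ of $X_0(18)$. The units supported on them
have rank $2$ modulo constants, and their symbols cannot span $V(X)$. We
use Theorem \ref{theorem: span} to find a basis.

Put $\xi^+(a,b)=\xi(a,b)+\xi(-a,b)$. This class is even in each variable
and antisymmetric. Cutting the path from $0$ to $i\infty$ at the cusp $1$
gives $\xi(a,b)=\xi(a,b-a)+\xi(a-b,b)$, and so
\begin{equation} \label{equation: three term}
  \xi^+(a,b)=\xi^+(a,c)+\xi^+(c,b)\qquad\text{for }c\equiv\pm a\pm b
  \bmod 18.
\end{equation}
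The space $H^+$ is spanned by the closed paths in the graph whose
vertices are the cusps modulo $\sigma$ and whose edges are the
$\xi^+(a,b)$. By \eqref{equation: cusps}, there is one vertex for each
$b=1,\ldots,8$, and there are three for each of $b=0$ and $b=9$.

A vertex with $b=0$ lies on only one edge and can be discarded. The
vertices with $b=9$ have the neighbors $\{1,8\}$, $\{4,5\}$, and
$\{2,7\}$, so they can be bypassed by \eqref{equation: three term}. The
remaining neighbors of the vertices $2$, $4$, $8$, and $6$ can be listed
as
$$
  (1,3,5,7),\qquad(5,1,3,7),\qquad(1,7,3,5),\qquad(1,5,7,1),
$$
respectively, and \eqref{equation: three term} applies to any two
consecutive entries. Hence these four vertices can be bypassed as well.
The last list also shows that the triangle $(1,5,7)$ is zero in $H^+$.
What is left is the complete graph on $1,3,5,7$. Thus the
two-dimensional space $H^+$ is spanned by the images under $1+\sigma$ of
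$$
  \xi(1,3)+\xi(3,5)+\xi(5,1),\qquad\xi(5,3)+\xi(3,7)+\xi(7,5),
$$
both of which are closed by \eqref{equation: boundary}. The
corresponding elements \eqref{equation: z} are
$$
  \{u_1/u_5,\ u_3/u_5\},\qquad\{u_5/u_7,\ u_3/u_7\},
$$
and their regulators form a basis of $V(X_1(18))$.
\medskip

\noindent{\bf Remark.} Theorem \ref{theorem: span} fails for most curves
between $X_1(p)$ and $X_0(p)$. Let $p\ge73$ be a prime, let $H$ be a
subgroup of $(\Z/p\Z)^\times/\pm1$ of order $h\ge4$, and put
$m=(p-1)/(2h)$. The quotient $X_H=X_1(p)/H$ has $m+1$ Galois orbits of
cusps, so its modular units have rank $m$ modulo constants. It is a
covering of degree $m$ of $X_0(p)$, whose genus is at least $(p-13)/12$.
By the Hurwitz formula, the genus of $X_H$ is greater than $m(p-25)/12$.
On the other hand,
$$
  \frac{m-1}2\le\frac{p-9}{16}\le\frac{p-25}{12}.
$$
So the genus exceeds $m(m-1)/2$, and $r(\QQ(X_H))$ does not span
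$V(X_H)$. For these curves, the transfer in Theorem
\ref{theorem: finite level} cannot be avoided.

\end{document}
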